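\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Ru}{R_{\mathrm{unif}}}
\newcommand{\Gam}{\mathrm{Gamma}}
\newcommand{\Bet}{\mathrm{Beta}}

\begin{document}

\title{Mutual Information beyond Adjacency Events:\\ Sharp Asymptotics for Deletion Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Ordentlich and Shayevitz bounded mutual information from below using only the marginals and the joint support, and applied their bound to the binary deletion channel with an i.i.d.\ uniform input. We show that no bound of this kind gives a positive rate when the deletion probability $d$ is at least $1/2$. By adding a noisy description of the channel action, we prove that the rate is at least $(1-d)^3/56$ nats for every $d$. The best previous constant was $1/(2\cdot10^6)$. Our main result gives the exact asymptotics: the rate is $(1+o(1))(1-d)^3/12$ as $d\to1$. This is a special case of one asymptotic formula for i.i.d.\ inputs on arbitrary alphabets, subject to deletions and memoryless noise. The formula also covers growing alphabets and, when the noise is strong, all deletion probabilities. It answers two questions of Sun.
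\end{abstract}

\section{Introduction}

The rate achieved by a random codebook over a channel with memory is a limit of normalized mutual informations. This limit can be hard to evaluate even when the input and the output are each very simple. A standard example is the binary deletion channel, which independently drops each bit with probability $d$ and keeps it with probability $a\triangleq1-d$. We write $\Ru(d)$ for its information rate under an i.i.d.\ uniform input. All logarithms are natural.

Han, Ordentlich and Shayevitz~\cite{hos} proved that discrete random variables always satisfy
\begin{align}\label{eq:hos}
I(X;Y)\ge-\E_Y\log\E_X\I(X\sim Y)-\E_X\log\E_Y\frac{\I(X\sim Y)}{\E_X\I(X\sim Y)},
\end{align}
where the adjacency relation $x\sim y$ means $P_{XY}(x,y)>0$. They also gave an iteration that converges to the best bound depending only on the marginals and the support. For $d<1/2$, they used \eqref{eq:hos} to improve the classical lower bound on $\Ru(d)$ from~\cite{gal,dg}. They also obtained an upper bound, which has order $a^2$ as $a\to0$.

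Progress for $d\ge1/2$ is recent. Positivity of $\Ru(d)$ was conjectured in~\cite{piw} and proved by Jeong and Pernice~\cite{jp}, who also found an upper bound that behaves as $a^3/4$. Sun~\cite{sun} then determined the order of the rate:
\begin{align}\label{eq:sun}
\frac{a^3}{2\cdot10^6}\le\Ru(d)\le\frac{a^3}{4d}.
\end{align}
Sun asked whether $\Ru(d)/a^3$ converges to a limit smaller than $1/4$, and how the rate scales for alphabets of size $1\ll q\ll1/a$. We answer both questions.

We work in the following generality. Let $P_{XY}$ be a distribution on a product of measurable spaces, and draw $n$ independent pairs from it. The input $\bX$ lists their first coordinates. The output $\bY$ lists their second coordinates, after each has been deleted independently with probability $d\in(0,1)$. Put $R\triangleq\lim_n I(\bX;\bY)/n$. We assume that $P_{XY}$ has a density $1+K(x,y)$ with respect to $P_X\times P_Y$, and define
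\begin{align*}
\chi^2\triangleq\E K^2,\qquad \epsilon\triangleq\frac{a\chi^2}{d},\qquad
\delta\triangleq\frac{\E\left[K^2\min(1,a|K|)\right]}{\chi^2}.
\end{align*}
These expectations are under $P_X\times P_Y$, and we assume $0<\chi^2<\infty$. With $\psi$ the digamma function, let
\begin{align}\label{eq:Lambda}
\Lambda(x)\triangleq\frac x2-\psi\Big(1+\frac1x\Big)-\log x=\int_0^\infty\frac{x^2}{1+x^2t^2}\,\mu(\mathrm dt),
\qquad \mu(\mathrm dt)\triangleq\frac{2t\,\mathrm dt}{e^{2\pi t}-1}.
\end{align}
The integral representation is Binet's formula, and $\mu$ has total mass $1/12$. Hence $\Lambda(x)/x^2\to1/12$ as $x\to0$. Also $\Lambda(x)/x\to1/2$ as $x\to\infty$.

\begin{theorem}\label{thm:main}
As $\delta\to0$, uniformly over all alphabets, all $P_{XY}$ and all $d\in(0,1)$,
\begin{align}\label{eq:main}
R=(1+o(1))\,a\,d\,\Lambda(\epsilon).
\end{align}
In particular, $R/a^3\to\chi^4/12$ as $a\to0$ for every fixed $P_{XY}$, and
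\begin{align*}
\lim_{d\to1}\frac{\Ru(d)}{(1-d)^3}=\frac1{12}.
\end{align*}
\end{theorem}

The special cases follow from \eqref{eq:main} because, for fixed $P_{XY}$, dominated convergence gives $\delta\to0$ as $a\to0$. Since $\delta\le a\|K\|_\infty$, the theorem also applies at every deletion probability when $K$ is small.

Our second result is not asymptotic.

\begin{theorem}\label{thm:explicit}
If $X$ is uniform on $\{-1,1\}$, then for every $P_{Y|X}$ and every $d\in(0,1)$,
\begin{align*}
R\ge\frac{a^2\chi^2}{56}\min(1,\epsilon).
\end{align*}
In particular, $\Ru(d)\ge a^3/56$ for all $d$, and $\Ru(d)\ge a^3/(56d)$ for $d\ge1/2$.
\end{theorem}

We now describe the proofs and the earlier ideas they use. Section~\ref{sec:action} shows that the support alone gives no positive rate for $d\ge1/2$. It then extends \eqref{eq:hos} by replacing adjacency with a weight that may depend on a description of the channel action. The extension combines the variational bound familiar from mismatched decoding~\cite{glt} with the subtraction of side information, as in~\cite{fd}. Theorem~\ref{thm:explicit} follows by a correlation test. This is also Sun's strategy. Our gain comes from describing the whole alignment through a Gaussian channel, where~\cite{sun} quantizes the endpoints of segments.

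Theorem~\ref{thm:main} requires the full likelihood ratio. As observed in~\cite{jp}, this is the partition function of a directed polymer with dependent weights. Jeong and Pernice proposed the gamma polymer of~\cite{css,oo} as a solvable analogue. We prove that the planted versions of the two models have asymptotically equal rates. (Planted polymers were studied as inference problems in~\cite{kl}.) Section~\ref{sec:block} shows that each rate is determined, up to a small error, by one block on which the likelihood ratio has bounded second moment. Section~\ref{sec:gamma} solves the planted gamma model, by adapting the beta--gamma stationarity of~\cite{sep,css}. Section~\ref{sec:compare} compares the two models on one block, using the polynomial chaos method of~\cite{akq,csz}. Examples are given in Section~\ref{sec:examples}.

Two related results are not used in the proofs. Nakashima~\cite{nak} found the sharp weak-disorder constant for unplanted polymers with independent weights. Das and Tsai~\cite{dt} showed that the $p$th moment of the stochastic heat equation grows at exponential rate $(p^3-p)/24$. The derivative of this expression at $p=1$ is our constant $1/12$.

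Throughout, $B_t$ is the indicator that symbol $t$ is kept, $J_t\triangleq B_1+\dots+B_t$, and $b(t,j)\triangleq\Pr(J_t=j)$. We abbreviate $\beta\triangleq a^2\chi^2=ad\epsilon$.

\section{A Bound via Descriptions of the Action}\label{sec:action}

\subsection{The Limits of Adjacency}

\begin{proposition}\label{prop:barrier}
Let $(\bX,\bY)$ be the input and output of the binary deletion channel with uniform input and $d\ge1/2$. There is a distribution with the same marginals and the same support whose mutual information is $O(\sqrt n)$.
\end{proposition}

\begin{proof}
Independently of $\bX$, draw $N\sim\mathrm{Binomial}(n,a)$ and fair bits $D_1,\dots,D_n$. Build a subsequence $\bY'$ of length $N$ by reading $\bX$ from left to right. While looking for the $j$th output bit, skip the input bits that differ from $D_j$ and keep the first that equals it. Once $n-N$ bits have been skipped in total, keep all remaining bits. Let $F$ count the bits kept under this last rule.

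Given the history up to output $j-1$, flipping $D_j$ and all unread bits preserves their law and flips $Y'_j$. Thus $\bY'$ has the law of $\bY$. Given $N$, the number of matches before the $(n-N)$th mismatch in a sequence of fair trials has mean $n-N$ and variance $2(n-N)$. Hence $\E F\le\E(2N-n)_++\sqrt{2n}=O(\sqrt n)$, and
\begin{align*}
I(\bX;\bY')\le H(\bY'\mid N,D_1,\dots,D_n)\le\log(n+1)+\E F\log2=O(\sqrt n).
\end{align*}
Finally, mix this distribution with that of $(\bX,\bY)$, giving the latter weight $1/n$. This restores the full support, and by convexity it adds at most $\log2$ to the mutual information.
\end{proof}

Therefore \eqref{eq:hos} and all its iterates give zero rate for $d\ge1/2$.

\subsection{Bounds}

Following~\cite{hos}, write a channel as $Y=A(X)$, where the \emph{action} $A$ is a random map independent of $X$. We call $S$ a \emph{description} of the action if $(A,S)$ is independent of $X$.

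\begin{lemma}\label{lem:action}
Let $S$ be a description of $A$, let $w(x,y,s)\ge0$, and put $\bar w(y,s)\triangleq\E_Xw(X,y,s)$. Whenever the terms on the right are finite,
\begin{align}\label{eq:action}
I(X;Y)\ge\E\log\frac{w(X,Y,S)}{\bar w(Y,S)}-\E_{X,S}\log\E_{Y|S}\frac{w(X,Y,S)}{\bar w(Y,S)}-I(A;S).
\end{align}
Here $\E_{Y|S}$ draws $Y$ from $P_{Y|S}$ independently of $X$. The bound remains valid without the middle term.
\end{lemma}

\begin{proof}
We have $I(X;Y)=I(X;Y|S)-I(X;S|Y)$ and $I(X;S|Y)\le I(S;X,A)=I(A;S)$. The function $f=(w/\bar w)/\E_{Y|S}(w/\bar w)$ has mean at most one under $P_SP_XP_{Y|S}$. The Donsker--Varadhan inequality therefore gives $I(X;Y|S)\ge\E\log f$, which proves \eqref{eq:action}. By Jensen's inequality, the middle term makes a nonnegative contribution.
\end{proof}

For constant $S$ and $w=\I(x\sim y)$, the bound \eqref{eq:action} is exactly \eqref{eq:hos}.

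\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $g(y)=\E[X|Y=y]$. Then $K(x,y)=xg(y)$, $\E g(Y)=0$, and $\E[Xg(Y)]=\E g(Y)^2=\chi^2$. Put
\begin{align*}
v=ad,\qquad \epsilon'=\min(1,\epsilon),\qquad D=14/\epsilon'^2,\qquad r=8.4/\epsilon',
\end{align*}
so that $D+1/12\le r^2/5$. The action consists of the deletion pattern and the memoryless noise. Let $S$ consist of $J_1,\dots,J_n$, each observed in independent Gaussian noise of variance $4D^2/v$, together with an independent $U$ uniform on $[-\frac12,\frac12]$.

The covariance matrix $v\min(s,t)$ of $(J_t)$ has eigenvalues $v/(4\sin^2\phi_k)$, where $\phi_k=(2k-1)\pi/(4n+2)$ for $1\le k\le n$. Since Gaussians maximize entropy for a given covariance,
\begin{align}\label{eq:cost}
\limsup_n\frac{I(A;S)}n\le\frac1\pi\int_0^{\pi/2}\log\Big(1+\frac{v^2}{16D^2\sin^2\phi}\Big)\mathrm d\phi=\sinh^{-1}\frac v{4D}\le\frac{\beta\epsilon'}{56}.
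\end{align}
The mean squared error of the best affine estimate of $J_t$ from the noisy observations, averaged over $t$, tends to
\begin{align*}
\frac2\pi\int_0^{\pi/2}\frac{4D^2v}{v^2+16D^2\sin^2\phi}\,\mathrm d\phi=\frac{4D^2}{\sqrt{v^2+16D^2}}\le D .
\end{align*}
The estimation error is affine in independent variables, one of which is $B_t$. Conditioning on $B_t=1$ therefore cannot increase its variance. Shift the estimate by a constant so that the error has mean zero given $B_t=1$, add $U$, and call the result $\hat J_t$. Then
\begin{align}\label{eq:mse}
\limsup_n\frac1n\sum_t\E\big[(J_t-\hat J_t)^2\mid B_t=1\big]\le D+\frac1{12}\le\frac{r^2}5 .
\end{align}

Apply Lemma~\ref{lem:action} with
\begin{align*}
\log w=\sum_{t=1}^nX_tC_t,\qquad C_t=\sum_{j=1}^{J_n}\varphi(j-\hat J_t)g(Y_j),\qquad \varphi(z)=\frac{3a}{4r}\Big(1-\frac{z^2}{r^2}\Big)_+ .
\end{align*}
Condition on $S$ and the deletion pattern. The $g(Y_j)$ are then i.i.d., and $X_t$ is independent of $Y_j$ unless $B_t=1$ and $J_t=j$. Thus $\E[X_tC_t]=a\chi^2\E[\varphi(J_t-\hat J_t)\mid B_t=1]$, and \eqref{eq:mse} gives
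\begin{align*}
\liminf_n\frac1n\E\log w\ge a\chi^2\cdot\frac{3a}{4r}\cdot\frac45=\frac{3\beta}{5r}.
\end{align*}
Next, $\log\bar w=\sum_t\log\cosh C_t\le\frac12\sum_tC_t^2$. Averaging over $U$ turns a sum over integers into an integral, so $\E C_t^2\le\chi^2\int\varphi^2=3\beta/(5r)$. Together with \eqref{eq:cost}, this yields
\begin{align*}
R\ge\frac{3\beta}{10r}-\frac{\beta\epsilon'}{56}=\frac{\beta\epsilon'}{56}.
\end{align*}
In the noiseless case $\chi^2=1$ and $\epsilon=a/d$, which gives the bounds on $\Ru$.
\end{proof}

\section{A Bound via a Single Block}\label{sec:block}

\subsection{Channels via Arrays}

We consider two nonnegative random arrays $L_{t,j}=1+\xi_{t,j}$. They are indexed by \emph{sites} $(t,j)$, with \emph{time} $t\ge1$ and \emph{position} $j\in\ZZ$.
\begin{itemize}
\item In the \emph{channel array}, $\xi_{t,j}=K(X_t,Y_j)$, where all the variables $X_t\sim P_X$ and $Y_j\sim P_Y$ are independent.
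\item In the \emph{gamma array}, the variables $\theta L_{t,j}$ are i.i.d.\ $\Gam(\theta)$ with unit scale, where $\theta\triangleq1/\chi^2$.
\end{itemize}
We call these the \emph{null} laws and denote their expectation by $\E_0$. A \emph{$k$-chain} is a sequence of $k$ sites that increases strictly in both coordinates. Both arrays have the following properties.
\begin{itemize}
\item[(P1)] The law is shift invariant. Two subarrays with no time and no position in common are independent.
\item[(P2)] Given all entries at times other than $t$, the entry $L_{t,j}$ has mean one.
\item[(P3)] The products $\prod_i\xi_{t_i,j_i}$ over distinct chains are orthogonal. For a $k$-chain, the product has second moment $\chi^{2k}$.
\end{itemize}
To check (P3) for the channel array, note that a chain is determined by its set of times and its set of positions. For two distinct chains, some $X_t$ or $Y_j$ thus occurs in exactly one factor, and $K$ has mean zero in each argument separately.

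Define the partition functions
\begin{align*}
Z(s,i;t,j)\triangleq\E_B\Big[\I(J_t=j)\prod_{s<r\le t:\,B_r=1}L_{r,J_r}\Big],
\end{align*}
where the path is started from $J_s=i$ and the array is held fixed. Put $Z_n(j)\triangleq Z(0,0;n,j)$ and $Z_n\triangleq\sum_jZ_n(j)$.

The \emph{planted} law with horizon $N$ has density $\prod_{t\le N:B_t=1}L_{t,J_t}$ with respect to a null array and an independent path. By (P2), the path keeps its law, and the joint law up to time $n$ is the same for all $N\ge n$. Writing $\E$ for the planted expectation, set
\begin{align*}
\ell_n\triangleq\E\log Z_n(J_n)=\sum_j\E_0[Z_n(j)\log Z_n(j)],\qquad F_n\triangleq\E\log Z_n=\E_0[Z_n\log Z_n].
\end{align*}
Two applications of Jensen's inequality give
\begin{align}\label{eq:jensen}
-H(J_n)\le\ell_n\le\log\sum_j\E_0Z_n(j)^2<\infty .
\end{align}

For the planted channel array, $(X_1,\dots,X_n)$ and $(Y_1,\dots,Y_{J_n})$ are distributed as $(\bX,\bY)$. Their density with respect to the product of their marginals is $Z_n(J_n)/b(n,J_n)$. Hence
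\begin{align}\label{eq:Iell}
I(\bX;\bY)=\ell_n+H(J_n).
\end{align}

\subsection{Bounds}

\begin{lemma}\label{lem:block}
For either array, the limit $\rho=\lim_n\ell_n/n$ exists, and for all $n\ge m\ge1$,
\begin{align}\label{eq:block}
|n\rho-F_n|\le H(J_n)+H(J_{2m})+2\log\sum_j\E_0Z_m(j)^2 .
\end{align}
For the channel array, $\rho=R$.
\end{lemma}

\begin{proof}
Take a sufficiently large horizon. Given the array $L$, the planted path is a Markov chain. For $s\le n\le t$,
\begin{align*}
\Pr(J_n=j\mid L,J_s,J_t)=\frac{Z(s,J_s;n,j)\,Z(n,j;t,J_t)}{Z(s,J_s;t,J_t)} .
\end{align*}
The variable $Z(s,J_s;t,J_t)$ depends only on the entries in $(s,t]\times(J_s,J_t]$. For a fixed path, the factors of the planted density at times outside $(s,t]$ are independent of these entries and integrate to one. So $\E\log Z(s,J_s;t,J_t)=\ell_{t-s}$ by (P1), and
\begin{align}\label{eq:bridge}
H(J_n\mid L,J_s,J_t)=\ell_{t-s}-\ell_{n-s}-\ell_{t-n}.
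\end{align}
In particular, $\ell_n$ is superadditive and $\rho$ exists. For the channel array, $\rho=R$ by \eqref{eq:Iell}.

Let $\mathcal I=[\ell_{2m}-2\ell_m,\,H(J_n)]$. By \eqref{eq:bridge}, its left endpoint is $H(J_n\mid L,J_{n-m},J_{n+m})$. By the Markov property, further conditioning on $J_{n+n'}$ with $n'\ge m$ does not change this entropy. Since conditioning reduces entropy,
\begin{align*}
\ell_{n+n'}-\ell_{n'}-\ell_n&=H(J_n\mid L,J_{n+n'})\in\mathcal I,\\
F_n-\ell_n&=H\big(J_n\mid (L_{t,j})_{t\le n,\,j\in\ZZ}\big)\in\mathcal I .
\end{align*}
Average the first relation over $n'=n,2n,\dots,kn$ and let $k\to\infty$. This gives $n\rho-\ell_n\in\mathcal I$. Hence $|n\rho-F_n|$ is at most the length of $\mathcal I$, which we bound using \eqref{eq:jensen}.
\end{proof}

In our application the individual terms in \eqref{eq:block} may diverge, but their sum will be at most $\frac12\log(n/m)+O(1)$.

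\section{A Beta--Gamma Based Formula}\label{sec:gamma}

\begin{lemma}\label{lem:gamma}
For the gamma array, $\rho$ equals $R_\Gamma\triangleq d\,\Lambda(\epsilon)-\Lambda(d\epsilon)$.
\end{lemma}

\begin{proof}
We use the following standard fact. If $U\sim\Gam(p)$ and $G\sim\Gam(q)$ are independent, then $U+G\sim\Gam(p+q)$ and $U/(U+G)\sim\Bet(p,q)$ are independent. Consequently, the product of independent $\Gam(p+q)$ and $\Bet(p,q)$ variables is $\Gam(p)$.

Put $\lambda=1/\epsilon$, so that $d/\lambda=a/\theta=1/(\lambda+\theta)$. Given the planted path, the variables $\theta L_{t,j}$ are independent. They are $\Gam(\theta+1)$ at the sites $(t,J_t)$ with $B_t=1$, and $\Gam(\theta)$ elsewhere.

Let $\pi$ be the law of an independent sequence $(U_j)_{j\in\ZZ}$ with $U_j\sim\Gam(\lambda+1)$ for $j\le0$ and $U_j\sim\Gam(\lambda)$ for $j>0$. Draw such a sequence independently of everything else, and define
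\begin{align*}
\tilde Z_0(0)=1,\qquad\frac{\tilde Z_0(j)}{\tilde Z_0(j-1)}=\frac{U_j}\lambda,\qquad
\tilde Z_{t+1}(j)=d\,\tilde Z_t(j)+aL_{t+1,j}\tilde Z_t(j-1).
\end{align*}
Thus $\tilde Z_n(j)=\sum_i\tilde Z_0(i)Z(0,i;n,j)$.

\emph{Stationarity.} We claim that the ratios $U^t_j=\lambda\tilde Z_t(J_t+j)/\tilde Z_t(J_t+j-1)$ have law $\pi$ for every $t$. Assume this for $t$, and put
\begin{align*}
B=B_{t+1},\quad \hat U_j=U^t_{j+B},\quad G_j=\theta L_{t+1,J_{t+1}+j},\quad S_j=\hat U_j+G_j,\quad V_j=\hat U_j/S_j .
\end{align*}
The recursion becomes
\begin{align}\label{eq:step}
\tilde Z_{t+1}(J_{t+1}+j)=\frac{S_j}{\lambda+\theta}\,\tilde Z_t(J_{t+1}+j-1),\qquad\text{and hence}\qquad U^{t+1}_j=S_jV_{j-1}.
\end{align}
Given $B$, the pairs $(\hat U_j,G_j)$ are independent, and their laws for $j\ne0$ do not depend on $B$. The pair with $j=0$ has shape parameters $(\lambda+1,\theta)$ if $B=0$, and $(\lambda,\theta+1)$ if $B=1$. After averaging over $B$, its density at $(u,g)$ with respect to $\Gam(\lambda)\times\Gam(\theta)$ is
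\begin{align*}
d\,\frac u\lambda+a\,\frac g\theta=\frac{u+g}{\lambda+\theta}.
\end{align*}
This depends only on the sum. All the variables $S_j$ and $V_j$ are therefore independent, with
\begin{align*}
S_j\sim\Gam\big(\lambda+\theta+\I(j\le0)\big),\qquad V_j\sim\Bet\big(\lambda+\I(j<0),\theta\big).
\end{align*}
The claim for $t+1$ follows from \eqref{eq:step}.

\emph{Growth rate.} By \eqref{eq:step} with $j=0$,
\begin{align*}
\log\frac{\tilde Z_{t+1}(J_{t+1})}{\tilde Z_t(J_t)}=\log\frac{S_0}{\lambda+\theta}-(1-B)\log\frac{\hat U_0}\lambda .
\end{align*}
The mean of the right side is $\psi(\lambda+\theta+1)-\log(\lambda+\theta)-d\,[\psi(\lambda+1)-\log\lambda]$. Since $\lambda+\theta=1/(d\epsilon)$, this equals $R_\Gamma$. Thus $\E\log\tilde Z_n(J_n)=nR_\Gamma$.

\emph{Removing the initial condition.} Translate all positions by $-J_n$, so that the path runs from $i_*=-J_n\in\{-n,\dots,0\}$ to $0$. Let $\mathcal D$ consist of the translated array and the translated variables $U_r$ with $-n<r\le0$. Put $Q(i)=\prod_{-n<r\le i}(U_r/\lambda)$. With respect to a null array and i.i.d.\ $\Gam(\lambda)$ variables, the joint density of $\mathcal D$ and the event $\{i_*=i\}$ is $Q(i)Z(0,i;n,0)$. The translated initial condition is $Q(i)/Q(i_*)$. Therefore the original ratio $Z_n(J_n)/\tilde Z_n(J_n)$ equals
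\begin{align*}
\frac{Q(i_*)Z(0,i_*;n,0)}{\sum_{i=-n}^0Q(i)Z(0,i;n,0)},
\end{align*}
which is the posterior probability of the true value of $i_*$. It follows that $nR_\Gamma-\ell_n=H(i_*|\mathcal D)\in[0,\log(n+1)]$.
\end{proof}

\section{A Comparison of the Two Arrays}\label{sec:compare}

\subsection{Scales}

Consider any sequence of pairs $(P_{XY},d)$ with $\delta\to0$. All limits below are along this sequence, and we discard finitely many of its terms when needed. It suffices to prove \eqref{eq:main} along a subsequence.

Split $\E K^2$ according to whether $a|K|\le2\delta$, and use $\E|K|\le2$. For $\delta\le1/2$ this gives $\chi^2\le4\delta/a+\chi^2/2$. Hence
\begin{align}\label{eq:small}
d\epsilon=a\chi^2\le8\delta\to0 .
\end{align}
Pass to a subsequence on which $\epsilon\to\epsilon_0\in[0,\infty]$. We choose a width $\sigma$ and a drift $c$ as follows.
\begin{itemize}
\item \emph{Case 1:} $\epsilon_0=0$. Put $\sigma=1/\epsilon$ and $c=a$.
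\item \emph{Case 2:} $\epsilon_0>0$. Put $\sigma=c=1$. Here $d\to0$ by \eqref{eq:small}.
\end{itemize}
Let $m=\lceil\sigma/\beta\rceil$. Then $\sigma\ge1$, $a\le c\le2a$, $1\le\beta m/\sigma\le2$, and
\begin{align}\label{eq:scales}
\frac{\beta m}\sigma\to1,\qquad\frac{am}\sigma\to\infty,\qquad
\frac{adm}{\sigma^2}\to\begin{cases}1&\text{in Case 1,}\\1/\epsilon_0&\text{in Case 2.}\end{cases}
\end{align}
Fix an integer $T\ge1$ and put $n=Tm$.

Expanding $\prod_t(1+B_t\xi_{t,J_t})$ gives $Z_n=1+\sum_{k\ge1}Z_n^{(k)}$, where
\begin{align}\label{eq:chaos}
Z_n^{(k)}=\sum_{k\text{-chains}}\ \prod_{i=1}^ka\,b(t_i-t_{i-1}-1,\,j_i-j_{i-1}-1)\,\xi_{t_i,j_i}.
\end{align}
Here $t_0=j_0=0$, and the chains lie in $\{1,\dots,n\}^2$. The expansion of $Z_n(j)$ has the additional factor $b(n-t_k,j-j_k)$. We call $t_i-t_{i-1}$ the \emph{gaps} of a chain.

\begin{lemma}\label{lem:second}
For both arrays, with an absolute constant $C$,
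\begin{align*}
\E_0\big(Z_n^{(k)}\big)^2\le\frac{(3T\sqrt\pi)^k}{\Gamma(1+k/2)},\qquad\sum_j\E_0Z_m(j)^2\le\frac C\sigma .
\end{align*}
\end{lemma}

\begin{proof}
For $|\phi|\le\pi$ we have $|d+ae^{\mathrm i\phi}|\le\exp(-2ad\phi^2/\pi^2)$. Fourier inversion then gives $\max_ib(r-1,i)\le\min(1,(adr)^{-1/2})$ for $r\ge1$. In Case 1 we have $adm\ge\sigma^2$, and in Case 2 we have $\sigma=1$. So in both cases, for $1\le r\le n+1$,
\begin{align}\label{eq:binom}
\max_ib(r-1,i)\le\frac1\sigma\sqrt{\frac{2n}r},\qquad\beta\sum_ib(r-1,i)^2\le\frac{3T}{\sqrt{nr}} .
\end{align}
The first assertion follows from (P3), \eqref{eq:binom}, and comparison with a Dirichlet integral:
\begin{align}\label{eq:dirichlet}
\sum_{r_i\ge1,\ r_1+\dots+r_k\le n}\ \prod_{i=1}^k(nr_i)^{-1/2}\le\frac{\pi^{k/2}}{\Gamma(1+k/2)} .
\end{align}
For the second, take $T=1$ and append the gap $m-t_k+1$. The $k+1$ gaps sum to $m+1$, so one of them is at least $m/(k+1)$. Apply the first bound in \eqref{eq:binom} to this gap, and \eqref{eq:dirichlet} to the other $k$ gaps. The terms of degree $k$ then contribute at most $\sigma^{-1}\sqrt2\,(k+1)^{3/2}(3\sqrt\pi)^k/\Gamma(1+k/2)$, which is summable in $k$.
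\end{proof}

\subsection{Gaussian Approximation}

The entries of the channel array are dependent. The next lemma, proved in the Appendix, shows that this does not affect the limits of their linear statistics.

\begin{lemma}\label{lem:clt}
Fix $M\ge1$. Let $f(t,j)$ be deterministic, bounded uniformly along the sequence, and supported in the band $\{1\le t\le n,\ |j-ct|\le M\sigma\}$. Suppose that $\beta\sigma^{-2}\sum f^2\to s^2$. Then, under either null law, $(a/\sigma)\sum_{t,j}f(t,j)\xi_{t,j}$ converges in distribution to $\mathcal N(0,s^2)$.
\end{lemma}

\begin{lemma}\label{lem:compare}
For fixed $T$, the difference between the values of $F_n$ for the two arrays tends to zero.
\end{lemma}

\begin{proof}
Give the site $(t,j)$ the rescaled coordinates $(\tau,z)=(t/m,(j-ct)/\sigma)$. We approximate $Z_n$ in $L^2$ by a polynomial in finitely many linear statistics. By (P3), each approximation has the same error for both arrays. By Lemma~\ref{lem:second}, the terms of large degree in \eqref{eq:chaos} are uniformly negligible. So fix $k$, and let constants depend on $k$, $T$ and the sequence.

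\emph{Short gaps.} Let $0<\eta<1$. By \eqref{eq:binom}, the chains with a gap smaller than $3\eta m$ contribute at most $C\sqrt\eta$ to the second moment.

\emph{Large displacements.} Consider the chains whose gaps are all at least $3\eta m$, and for which $|z_i|\ge M$ for some $i$. By \eqref{eq:binom}, each of their binomial factors satisfies $b^2\le C_\eta b/\sigma$. For fixed times, the product of the factors $b$ is a probability distribution on the positions, under which $j_i-i\sim\mathrm{Binomial}(t_i-i,a)$. By \eqref{eq:scales}, each $z_i$ has bounded second moment under this distribution. By Chebyshev's inequality, these chains contribute at most $C_\eta(\beta n/\sigma)^k/M^2\le C'_\eta/M^2$.

\emph{The remaining chains.} Take $M$ to be an integer. Tile $(0,T]\times(-M,M]$ by half-open squares of side $h\le\eta$, with $1/h$ an integer. Call a $k$-tuple of squares \emph{good} if, for every choice of one point from each square, $\tau_i-\tau_{i-1}\ge\eta$ for all $i$, where $\tau_0=0$. Every chain not treated above lies in a good tuple. Conversely, every tuple of sites in a good tuple is eventually a chain with $j_1\ge1$, because $j_i-j_{i-1}\ge c\eta m-2M\sigma>0$ by \eqref{eq:scales}. (If some position exceeds $n$, the coefficient in \eqref{eq:chaos} is zero.)

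We next use the classical approximations of the binomial law. They give
\begin{align}\label{eq:llt}
\sup_{\eta m\le r\le n}\ \sup_{i\in\ZZ}\Big|\sigma\,b(r-1,i-1)-p\Big(\frac rm,\frac{i-cr}\sigma\Big)\Big|\to0 .
\end{align}
In Case 1, $p(\tau,\cdot)$ is the $\mathcal N(0,\tau)$ density. Here \eqref{eq:llt} is the local de Moivre--Laplace theorem, which holds uniformly in $a$ as the variance $adr$ tends to infinity. In Case 2, $z$ is an integer and $p(\tau,z)=\Pr(\mathrm{Poisson}(\tau/\epsilon_0)=-z)$. Here \eqref{eq:llt} is the Poisson approximation for the number of deletions. In both cases $p$ is bounded and uniformly continuous for $\eta\le\tau\le T$.

On each good tuple of squares, we may therefore replace the coefficient in \eqref{eq:chaos} by $(a/\sigma)^k$ times a constant that does not vary along the sequence. Each coefficient changes by at most $(a/\sigma)^k(e(h)+o(1))$, where $e(h)\to0$ as $h\to0$ for fixed $\eta$ and $M$. The band has at most $n(2M\sigma+1)$ sites. The squared $L^2$ error is thus at most
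\begin{align*}
\Big(\frac{\beta n(2M\sigma+1)}{\sigma^2}\Big)^k(e(h)+o(1))^2\le C_M(e(h)+o(1))^2 .
\end{align*}
After the replacement, the sum over a good tuple of squares $(\Delta_1,\dots,\Delta_k)$ is a constant times $\prod_iW(\Delta_i)$, where
\begin{align*}
W(\Delta)=\frac a\sigma\sum_{\text{sites in }\Delta}\xi_{t,j}.
\end{align*}

\emph{Conclusion.} Given $\zeta>0$, choose the degree cutoff, then $\eta$, then $M$, and then $h$. We obtain one fixed polynomial in the variables $W(\Delta)$ that is eventually within $\zeta$ of $Z_n$ in $L^2$, for both arrays. In Case 1 a square contains $(1+o(1))h^2m\sigma$ sites. In Case 2 it contains either $(1+o(1))hm$ sites or none. By Lemma~\ref{lem:clt} and the Cram\'er--Wold device, the vector $(W(\Delta))_\Delta$ has the same Gaussian limit for both arrays.

Since $\zeta$ is arbitrary, the two values of $\E_0\Phi(Z_n)$ differ by $o(1)$ for every bounded Lipschitz $\Phi$. For any $\zeta>0$, some such $\Phi$ satisfies $|\Phi(z)-z\log z|\le\zeta(1+z^2)$ on $[0,\infty)$. The lemma follows, because $\E_0Z_n^2$ is bounded by Lemma~\ref{lem:second}.
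\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An integer random variable of variance $V$ has entropy at most $\frac12\log(2\pi e(V+\frac1{12}))$. By \eqref{eq:scales},
\begin{align*}
H(J_n)\le\log\sigma+\tfrac12\log T+C,\qquad H(J_{2m})\le\log\sigma+C,
\end{align*}
with $C$ independent of $T$. By Lemma~\ref{lem:second}, the last term in \eqref{eq:block} is at most $-2\log\sigma+C$. Apply Lemma~\ref{lem:block} to both arrays, and use Lemmas~\ref{lem:gamma} and~\ref{lem:compare}. This gives
\begin{align*}
\limsup m\,|R-R_\Gamma|\le\frac{\log T+C'}T .
\end{align*}
As $T$ is arbitrary, $m(R-R_\Gamma)\to0$. It remains to show that $mR_\Gamma$ and $m\,ad\,\Lambda(\epsilon)$ have the same positive limit.

In Case 1, $m\,ad\epsilon^2\to1$, and \eqref{eq:Lambda} gives
\begin{align*}
R_\Gamma=ad\epsilon^2\int_0^\infty\frac{1-d\epsilon^2t^2}{(1+\epsilon^2t^2)(1+d^2\epsilon^2t^2)}\,\mu(\mathrm dt).
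\end{align*}
Both limits equal $1/12$ by dominated convergence.

In Case 2, $m\,ad\epsilon\to1$, $a\to1$, and $\Lambda(d\epsilon)/(d\epsilon)\to0$ by \eqref{eq:small}. Both limits equal $\Lambda(\epsilon_0)/\epsilon_0>0$, read as $1/2$ when $\epsilon_0=\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Binary Deletion Channel}

Let $Y=X\sim\mathrm{Bern}(p)$ with $0<p<1$ fixed. Then $\chi^2=1$, so as $a\to0$ the rate is asymptotic to $a^3/12$ nats, or about $0.1202\,a^3$ bits. The constant does not depend on the bias. For $p=1/2$ this answers the first question in~\cite[Sec.~V]{sun}, and shows that the upper bound of~\cite{jp} is asymptotically three times the true rate.

For every $d\ge1/2$, Theorem~\ref{thm:explicit} and \eqref{eq:sun} determine $\Ru(d)$ within a factor of $14$. We do not obtain the exact value of $\Ru(d)$ at a fixed $d$, or an explicit error term in Theorem~\ref{thm:main}. We also do not know whether $\Ru(d)\ge a^3/12$ holds for all $d$.

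\subsection{Large Alphabets}

Let $Y=X$ be uniform on $q$ symbols. Then $\chi^2=q-1$ and $\delta\le a(q-1)$. Hence
\begin{align*}
R=(1+o(1))\frac{(q-1)^2a^3}{12}\qquad\text{whenever }qa\to0 .
\end{align*}
This gives the scaling, with its constant, on the whole range $1\ll q\ll1/a$ of the second question in~\cite[Sec.~V]{sun}. The lower bound proved there does not grow with $q$.

\subsection{Deletions and Substitutions}

Let $X$ be a fair bit, and let $P_{Y|X}$ be a binary symmetric channel with crossover probability $p<1/2$. Then $|K|=\chi=1-2p$ and $\delta=a\chi$. As $p\to1/2$, formula \eqref{eq:main} therefore holds uniformly over all $d\in(0,1)$. For fixed $d$ it gives
\begin{align*}
R=(1+o(1))\frac{(1-d)^3(1-2p)^4}{12\,d}.
\end{align*}
For $d\ll\chi^2$ it gives $R=(1+o(1))\chi^2/2$, as for the channel without deletions. Between these regimes, if $\chi^2/d\to x\in(0,\infty)$, then $R/d\to\Lambda(x)$.

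\subsection{Deletions and Gaussian Noise}

Let $X\sim\mathcal N(0,\mathsf{snr})$, and let $Y-X\sim\mathcal N(0,1)$ be independent of $X$. Here $K$ is unbounded, but $\chi^2=\mathsf{snr}$ is finite. For every fixed $\mathsf{snr}$, we obtain $R/a^3\to\mathsf{snr}^2/12$ as $a\to0$.

\appendix

We prove Lemma~\ref{lem:clt}. Constants may depend on $T$, $M$ and the bound on $f$. By \eqref{eq:scales}, the band contains at most $C\sigma$ sites at each time and at most $C\sigma/a$ sites at each position. It meets at most $Cam$ positions.

For the gamma array the summands are independent, and $\E_0\xi_{t,j}^4=3\chi^4+6\chi^6$. By \eqref{eq:small}, the sum of their fourth moments is at most
\begin{align*}
Cm\sigma(a/\sigma)^4(\chi^4+\chi^6)\le C(a^2\chi^2+a^2\chi^4)\to0 .
\end{align*}
Lyapunov's theorem gives the claim.

For the channel array, put $K^\circ=K\,\I(a|K|\le\sqrt\delta)$ and center it in both arguments:
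\begin{align*}
K'(x,y)=K^\circ(x,y)-\E_XK^\circ(X,y)-\E_YK^\circ(x,Y)+\E K^\circ .
\end{align*}
This centering is an orthogonal projection that fixes $K$. Hence $\|K'\|_2\le\chi$ and $\|K-K'\|_2^2\le\|K-K^\circ\|_2^2\le\sqrt\delta\,\chi^2$. The variables $(K-K')(X_t,Y_j)$ at distinct sites are orthogonal. Replacing $K$ by $K'$ therefore changes the statistic by $o(1)$ in $L^2$. Moreover, $\E_X|K(X,y)|\le2$ almost everywhere, so
\begin{align}\label{eq:trunc}
\|K'\|_\infty\le4\sqrt\delta/a,\qquad\E_X|K'(X,y)|\le8 .
\end{align}

The modified statistic is $W'=\sum_tD_t$, where $D_t=(a/\sigma)\sum_jf(t,j)K'(X_t,Y_j)$. Given $(Y_j)$, the $D_t$ are independent and centered, and $|D_t|\le C\sqrt\delta$. So for each fixed real $u$,
\begin{align*}
\E_0\big[e^{\mathrm iuW'}\mid(Y_j)\big]=\exp\big(-\tfrac12u^2V(1+O(\sqrt\delta))\big),
\end{align*}
where $V$ is the conditional variance of $W'$. It suffices to show that $V\to s^2$ in probability. We have
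\begin{align*}
V=\frac{a^2}{\sigma^2}\sum_{j,j'}N_{jj'}G(Y_j,Y_{j'}),\qquad N_{jj'}=\sum_tf(t,j)f(t,j'),\qquad G(y,y')=\E_X[K'(X,y)K'(X,y')].
\end{align*}
The kernel $G$ has mean zero in each argument. Thus $\E_0V=a^2\sigma^{-2}\|K'\|_2^2\sum f^2\to s^2$. For the same reason, the centered terms indexed by distinct pairs $j\le j'$ are orthogonal.

Now $|N_{jj'}|\le C\sigma/a$, and $N_{jj'}=0$ unless $|j-j'|\le2M\sigma$. By \eqref{eq:trunc}, $0\le G(y,y)\le32\sqrt\delta/a$, so $\E_0G(Y_j,Y_j)^2\le32\sqrt\delta\,\chi^2/a$. For $j\ne j'$, the Cauchy--Schwarz inequality gives $\E_0G(Y_j,Y_{j'})^2\le\chi^4$. Consequently,
\begin{align*}
\mathrm{Var}(V)\le C\,\frac{a^4}{\sigma^4}\cdot\frac{\sigma^2}{a^2}\cdot am\Big(\frac{\sqrt\delta\,\chi^2}a+\sigma\chi^4\Big)
=C\,\frac{\beta m}\sigma\Big(\frac{\sqrt\delta}\sigma+a\chi^2\Big)\to0,
\end{align*}
which completes the proof.

\end{document}
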